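# The Wishart–GOE transition is universal: sharp moment exponents and a second threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rácz and Richey computed the limiting total variation distance between an $n\times n$ Gaussian Wishart matrix with $d$ degrees of freedom and the GOE when $d/n^3\to c$. They asked what happens for other entry distributions. We prove that their formula holds for every distribution with a nonzero absolutely continuous part and a finite moment of order $16/3$. If the diagonal is removed, order $10/3$ suffices. Both exponents are sharp. With ten moments, a non-Gaussian Wishart matrix is indistinguishable from a Gaussian one, up to the variance of the diagonal, as soon as $d\gg n^2$. This threshold is sharp for skewed entries.

## 1. Results

Let $\mu$ be a law on $\mathbb R$ with mean $0$ and variance $1$. Put $m_p=\int|x|^p d\mu$ and $\kappa=\int x^3d\mu$. Call $\mu$ *nonsingular* if its absolutely continuous part is nonzero. Let $X$ be an $n\times d$ matrix with i.i.d. entries of law $\mu$, and set
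$$W_\mu=d^{-1/2}(XX^{\mathsf T}-dI).$$
Let $G_v$ be the symmetric matrix with independent entries that are $N(0,1)$ above the diagonal and $N(0,v)$ on it. Thus $G_2$ is the GOE. A superscript $\circ$ means that the diagonal is set to zero, and $\gamma$ denotes a standard Gaussian law. Put
$$\Psi(c)=\operatorname{Erf}\Big(\frac1{4\sqrt{3c}}\Big),\qquad \Psi(0)=1,\quad\Psi(\infty)=0.$$

### Previous results

For Gaussian entries, the threshold $d\asymp n^3$ is due to Bubeck, Ding, Eldan and Rácz [1] and Jiang and Li [2]. Rácz and Richey [3] proved that $\mathrm{TV}(W_\gamma,G_2)\to\Psi(c)$ when $d/n^3\to c$. Meyer [4] proved the nonasymptotic bound $C\sqrt{n^3/d}$. Mao and Wee [5] obtained the critical limit and the likelihood expansion for points uniform on a sphere, together with analogues for geometric graphs and ranks. Other Gaussian extensions include [6, 7].

For general i.i.d. entries, the best total variation result I know is that of Bubeck and Ganguly [8]. For log-concave $\mu$ and $d\ge Cn^2$, they prove by an entropy bound that
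$$\mathrm{TV}(W_\mu^\circ,G^\circ)^2\le C\Big(\frac{n^3\log^2d+n^2\log^4d}{d}+\sqrt{n^3/d}\Big).$$
This does not reach the critical window. The results of Mikulincer [9] and Fang and Koike [10] cover other laws, but in distances that do not control total variation. The critical window for non-Gaussian entries is the first open problem in [3, §1.2].

### New results

For a symmetric matrix $w$, let $\operatorname{Tri}(w)=n^{-3/2}\sum_{i<j<k}w_{ij}w_{jk}w_{ik}$.

**Theorem 1 (universality).** Let $\mu$ be nonsingular, and let $n,d\to\infty$ with $d/n^3\to c\in[0,\infty]$.

(a) If $m_{10/3}<\infty$, then $\mathrm{TV}(W_\mu^\circ,G^\circ)\to\Psi(c)$.

(b) If $m_{16/3}<\infty$, then $\mathrm{TV}(W_\mu,G_{m_4-1})\to\Psi(c)$.

In both cases, if $0<c<\infty$, the log-likelihood ratio under the Gaussian law is $c^{-1/2}\operatorname{Tri}-\frac1{12c}+o_P(1)$.

The theorem of [3] is the case $\mu=\gamma$ of (b). Some smoothness is necessary, since the distances equal $1$ for purely atomic $\mu$.

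**Theorem 2 (both exponents are sharp).** Let $\mu$ be any law with mean $0$ and variance $1$, and let $d(n)/n^3\to c\in(0,\infty)$.

(a) If $m_p=\infty$ for some $p<10/3$, then $\limsup_n\mathrm{TV}(W_\mu^\circ,G^\circ)=1$.

(b) If $m_p=\infty$ for some $p<16/3$, then $\limsup_n\mathrm{TV}(W_\mu,G_v)=1$ for every $v$.

Let $H(P,Q)=\|\sqrt{dP}-\sqrt{dQ}\|_2$ be the Hellinger distance, so that $H^2/2\le \mathrm{TV}\le H$.

**Theorem 3 (a second threshold).** Let $\mu$ be nonsingular with $m_{10}<\infty$. Let $D$ be diagonal with i.i.d. $N(0,m_4-1)$ entries, independent of $W_\gamma$. Then for all $n,d$,
$$H(W_\mu,\;W_\gamma^\circ+D)\le C_\mu\frac n{\sqrt d},\qquad H(W_\mu,G_{m_4-1})\le C_\mu\sqrt{\frac{n^3}d}.$$
If $\kappa\ne0$, then $H(W^\circ_\mu,W^\circ_\gamma)\ge c_\mu n/\sqrt d$ for $2\le n\le\sqrt d$, and $\mathrm{TV}(W^\circ_\mu,W^\circ_\gamma)\to1$ when $d/n^2\to0$.

The second bound removes the logarithms and the log-concavity assumption from the total variation bound of [8]. It also improves the rate and includes the diagonal.

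**Method.** As in [8], we expose the rows one at a time. We compare each row with a Gaussian vector whose covariance depends on the previously exposed entries of $W_\mu$. At $d\asymp n^3$ this requires a squared Hellinger error of $o(1/n)$ per row. The main step is a central limit theorem of that precision, Proposition 4.

## 2. Tools

We write $\|\cdot\|$ for the Hilbert–Schmidt norm of a matrix or tensor, and $\|\cdot\|_1$ for the variation norm of a measure. The product $z\cdot z'$ is bilinear. We use the following standard facts.

**(T1) Rosenthal's inequalities.** For independent centered $Y_k$ and $p\ge2$, $\mathbb E|\sum Y_k|^p\lesssim_p(\sum \mathbb EY_k^2)^{p/2}+\sum \mathbb E|Y_k|^p$. For independent $Y_k\ge0$ and $p\ge1$, $\mathbb E(\sum Y_k)^p\lesssim_p(\sum \mathbb EY_k)^p+\sum \mathbb EY_k^p$.

**(T2) Matrix Chernoff bound [11].** Suppose independent $N\times N$ matrices satisfy $0\preceq A_k\preceq\beta I$ and $\sum \mathbb EA_k\succeq\lambda I$. Then $\sum A_k\succeq\frac\lambda2I$ except with probability at most $Ne^{-\lambda/(8\beta)}$.

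**(T3) Geometric Brascamp–Lieb inequality [12].** If $\theta_k$ are unit vectors, $\lambda_k>0$ and $\sum \lambda_k\theta_k\theta_k^{\mathsf T}=I$, then $\int\prod f_k(x\cdot\theta_k)^{\lambda_k}dx\le\prod(\int f_k)^{\lambda_k}$ for all $f_k\ge0$.

**(T4) Concentration.** A Gaussian law with covariance at most $I$, conditioned on a convex body, satisfies $\operatorname{Ent}f^2\le2\mathbb E|\nabla f|^2$. Hence $\mathbb P(|f-\mathbb Ef|>x)\le2e^{-x^2/(2\ell^2)}$ for $\ell$-Lipschitz $f$. Also, $\mathbb Ee^{f-\mathbb Ef}\le \mathbb Ee^{|\nabla f|^2}$ for smooth $f$ [13].

**(T5) Gaussian distances.** If the spectra of $\Sigma,\Sigma'$ lie in a fixed compact subset of $(0,\infty)$, then $H^2(N(a,\Sigma),N(a',\Sigma'))\lesssim|a-a'|^2+\|\Sigma-\Sigma'\|^2$, uniformly in the dimension.

For every probability measure $P$ and complex function $f$,
$$H^2(P,\gamma)\le2\|P-f\gamma\|_1+2\|f-1\|_{L^2(\gamma)}^2.\tag{1}$$
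Indeed, replacing $f$ by $(\operatorname{Re}f)_+$ increases neither term, and we can then apply the triangle inequality through $f\gamma$.

## 3. A central limit theorem in Hellinger distance

Fix $K\ge2$. Call a standardized law $\mu$ *$K$-regular* if $m_3\le K$ and $\mu\ge K^{-1}\mu_1$, where $\mu_1$ is a probability measure on $[-K,K]$ with density at most $K$.

We treat two cases together, indexed by $q\in\{1,2\}$. For $q=1$, put $\xi(x)=x$. For $q=2$, assume also $m_5\le K$, and put
$$\xi(x)=(x,\zeta(x)),\qquad \zeta(x)=\frac{x^2-1-\kappa x}{\tau},\qquad\tau^2=m_4-1-\kappa^2 .$$
Regularity bounds $\tau$ away from $0$. In both cases $\xi$ has mean zero and identity covariance under $\mu$, and $\mathbb E|\xi|^{5/2}\le C$. Constants in this section depend only on $K$.

**Proposition 4.** Let $x_1,\dots,x_d$ be i.i.d. with law $\mu$. Let $b_k\in\mathbb R^m$ satisfy $\sum_k b_kb_k^{\mathsf T}=I$. Put $V_k=b_kx_k$ if $q=1$, and $V_k=(b_kx_k,\zeta(x_k)/\sqrt d)$ if $q=2$. Let $\mathsf k_3,\mathsf k_4$ be the third and fourth cumulant tensors of $Y=\sum V_k$, and let $L_p=\sum \mathbb E|V_k|^p$. There is $c_0>0$ such that, if
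$$\beta:=\max_k|b_k|^2\le c_0\min(m^{-1},d^{-1/4})\quad\text{and}\quad L_4\le1,$$
then
$$H^2(Y,\gamma)\lesssim\|\mathsf k_3\|^2+\|\mathsf k_4\|^2+L_5^2+\sum_k\mathbb P(|V_k|>1)+\frac1d .$$

**Proof.** We may assume $\varepsilon:=\|\mathsf k_3\|+\|\mathsf k_4\|+L_5\le1$. Let $N=m+q-1$. Write $V_k=C_k\xi(x_k)$, where $C_k$ is $N\times q$ with orthogonal columns, and discard indices with $C_k=0$. Since $\beta\ge1/d$, we have
$$\sum C_kC_k^{\mathsf T}=I,\qquad\|C_k\|_{\rm op}^2\le\beta,\qquad N\le2c_0/\beta,\qquad\beta^4\le1/d.$$
We will choose a small constant $r>0$, and then $c_0$ small in terms of $r$. Put $R=r/\sqrt\beta$ and $t=\frac1{16}\log(1/\beta)$. Let $\Theta$ be the set of normalized nonzero columns of the $C_k$, so that $|\Theta|\le d+1$. Define the convex bodies
$$\Omega_0=\{u\in\mathbb R^N:|u\cdot\theta|\le t\ \ \forall\theta\in\Theta\},\qquad\Omega=\{u+iv:u\in\Omega_0,\ |v|\le R\}.$$
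Let $d\nu=\pi^{-N}e^{-|z|^2}du\,dv$, where $z=u+iv\in\mathbb C^N$. For small $c_0$,
$$\nu(\Omega^c)\le2(d+1)e^{-t^2}+2^{N/2}e^{-R^2/2}\le\beta^4.$$

Write $\mathbf 1_k=\mathbf 1\{|V_k|\le1\}$. Let $P_0$ be the sub-probability law of $Y$ on the event that all $\mathbf 1_k$ equal $1$. Set
$$\varphi_k(s)=\mathbb E[e^{s\cdot\xi(x_k)}\mathbf 1_k],\qquad M(z)=\int e^{z\cdot y}dP_0(y)=\prod_k\varphi_k(C_k^{\mathsf T}z),\qquad F(z)=M(z)e^{-z\cdot z/2}.$$
Thus $F$ is the Segal–Bargmann transform of $P_0$. We show that $F$ is close to $1$ on $\Omega$, and then invert the transform.

**Step 1: estimates for $\log F$.** Let $z\in\Omega$, $s=C_k^{\mathsf T}z$ and $w=z\cdot V_k=s\cdot\xi$. Then $|s|\le1$, $|\operatorname{Re}w|\le2t|V_k|$ and $|\operatorname{Im}w|\le r|\xi|$. Therefore
$$|e^w\mathbf 1_k-1|\le2|\operatorname{Im}w|^{1/2}+e^{2t}|V_k|^{1/2}\le(2\sqrt r+\beta^{1/8})|\xi|^{1/2}.$$
So at $s$, the quantities $\varphi_k,\nabla\varphi_k,\nabla^2\varphi_k$ are within $C(\sqrt r+\beta^{1/8})$ of $1,0,I$ respectively. For small $r,c_0$, we get $|\varphi_k-1|\le\frac12$, and $g_k(s)=\log\varphi_k(s)-s\cdot s/2$ has $\|\nabla^2g_k\|_{\rm op}\le\frac1{16}$. Thus on $\Omega$,
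$$F=e^g,\qquad g(z)=\sum_kg_k(C_k^{\mathsf T}z),\qquad\|\nabla^2g\|_{\rm op}\le\tfrac1{16},\qquad|\nabla g|^2\le\sum_k|\nabla g_k|^2.\tag{2}$$

Put $\omega_{k,p}(z)=\mathbb E[(|w|+|V_k|)^pe^{2|w|\mathbf 1_k}]$. For fixed $V_k$ and $z\sim\nu$, the variable $w$ is $|V_k|$ times a standard complex Gaussian. Minkowski's inequality gives $\|\omega_{k,p}\|_{L^4(\nu)}\lesssim \mathbb E|V_k|^p$ for $p=4,5$. For $j=1,4$,
$$\Big|e^w\mathbf 1_k-\sum_{l\le j}\frac{w^l}{l!}\Big|\lesssim(|w|+|V_k|)^{j+1}e^{|w|\mathbf 1_k}.\tag{3}$$

We have $\varphi_k\nabla g_k=\mathbb E[(\xi-s)(e^w\mathbf 1_k-1-w)]$. So (3) and Cauchy–Schwarz give $|\nabla g_k|^2\lesssim\omega_{k,4}$. Hence
$$|\nabla g(0)|^2+\int_\Omega|\nabla g|^2d\nu\lesssim L_4\le1.\tag{4}$$
Since $g(0)\le0$, (2) and (4) imply
$$M(u)\le Ce^{|u|^2}\qquad(u\in\Omega_0).\tag{5}$$

Next let $\eta=\omega_{k,5}^{1/5}$, so that $|\mathbb Ew^l|\le\eta^l$ for $l\le4$. Then
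$$g_k=\tfrac16\mathbb Ew^3+\tfrac1{24}\big(\mathbb Ew^4-3(\mathbb Ew^2)^2\big)+O(\eta^5).$$
For $\eta\le1$, this follows from (3) by expanding the logarithm to second order. For $\eta>1$, every term is $O(\eta^5)$.

Sum over $k$. The polynomial $\mathsf k_j[z,\dots,z]$ has $L^2(\nu)$ norm $\sqrt{j!}\,\|\mathsf k_j\|$, and its $L^4(\nu)$ norm is comparable by Gaussian hypercontractivity. Thus
$$\|g\mathbf 1_\Omega\|_{L^4(\nu)}\lesssim\varepsilon.\tag{6}$$

**Step 2: exponentiating.** We use second-order concentration, in the spirit of [14]. Apply (T4) to $\nu(\cdot\mid\Omega)$ and $f=4\operatorname{Re}g$. By (2) and (4), $|\nabla f|$ is $\frac14$-Lipschitz and has bounded mean. So $\mathbb Ee^{|\nabla f|^2}\le C$. By (6), $f$ also has bounded mean, and hence $\int_\Omega e^{4\operatorname{Re}g}d\nu\le C$. Since $|e^g-1|\le|g|\max(1,e^{\operatorname{Re}g})$, Cauchy–Schwarz gives
$$\|F\mathbf 1_\Omega-1\|^2_{L^2(\nu)}\lesssim\varepsilon^2+\beta^4.\tag{7}$$

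**Step 3: spatial tails.** For a unit vector $\theta$, $\lambda>0$ and $x=\lambda\theta\cdot V_k$, we have $e^x\mathbf 1_k\le1+x+e^\lambda x^2$. Thus $M(\lambda\theta)\le\exp(\lambda^2e^\lambda)$. Taking $\lambda=128$ gives $P_0(|\theta\cdot y|>t)\lesssim\beta^8$. Let $\chi(y)=\mathbb P((y+Z)/2\in\Omega_0)$, with $Z\sim\gamma$. Then
$$\int(1-\chi)\,dP_0\lesssim(d+1)(\beta^8+e^{-t^2/2})\lesssim\beta^4.\tag{8}$$

**Step 4: high frequencies.** We use the classical splitting of a nonsingular law (see [15]). Write $\mu=\delta\mu_1+(1-\delta)\mu_2$ with $\delta=1/K$. Let $A$ be the random set of indices for which $x_k$ is drawn from $\mu_1$. Call $A$ *good* if $\sum_{k\in A}C_kC_k^{\mathsf T}\succeq\frac\delta{12}I$. Split $P_0=P'+P''$ and $M=M'+M''$ into the contributions of good and bad $A$.

Fix $u\in\Omega_0$, and tilt the joint law of $A$ and the $x_k$ by $e^{u\cdot Y}\prod\mathbf 1_k/M(u)$. Different indices remain independent. When $|x_k|\le K$, we have $\mathbf 1_k=1$ and $|u\cdot V_k|\le1$. So under the tilted law, $k\in A$ with probability at least $\delta/6$. Given $k\in A$, the variable $x_k$ has a density $f_k\le e^2K$ supported in $[-K,K]$. By (T2),
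$$|M''(u+iv)|\le Ne^{-\delta/(48\beta)}M(u).\tag{9}$$

For real $s$, let $\psi_k(s)=\int e^{is\cdot\xi(x)}f_k(x)dx$. We need three bounds. For $q=1$, omit $s_2$ and (iii).

(i) $|\psi_k(s)|\le\exp(-c_1\min(|s|^2,1))$.

To see this, put $p(x)=s\cdot\xi(x)$. Its derivative is affine, with coefficient vector of norm comparable to $|s|$. For small $\eta$, we therefore have $\eta|s|\le|p'|\le C|s|$ on $[-K,K]$ outside an interval of length $C\eta$. So for any $y$, the set on which $p$ is within $\eta^2\min(|s|,1)$ of $y+2\pi\mathbb Z$ has measure at most $C\eta$. Fix $\eta$ so that this set has probability at most $\frac12$. Now use $1-|\psi_k|=\int(1-\cos(p-y))f_k$ with $y=\arg\psi_k(s)$.

(ii) $\int|\psi_k(s_1,s_2)|^pds_1\le Cp^{-1/2}$ for $p\ge2$, uniformly in $s_2$.

This follows from (i) on $|s_1|\le1$, and from (i) and Plancherel's theorem on $|s_1|>1$.

(iii) $h_k(s_2)=\sup_{s_1}|\psi_k(s_1,s_2)|$ satisfies $\int h_k^4\le C$.

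Expanding $|\psi_k|^2$ gives
$$h_k(s_2)^2\le\int_{|y|\le2K}\Big|\int f_k(x)f_k(x+y)e^{2is_2xy/\tau}dx\Big|\,dy.$$
By Minkowski and Plancherel, the $L^2(ds_2)$ norm of the right side is at most $C\int_{|y|\le 2K}|y|^{-1/2}dy$.

We claim that for good $A$,
$$\int_{|v|>R}\prod_{k\in A}|\psi_k(C_k^{\mathsf T}v)|\,dv\le C^N\sqrt d\,e^{-c_2R^2}.\tag{10}$$
Write the integrand as the product of three copies of its cube root.

The first copy is at most $e^{-c_2R^2}$ by (i). Indeed, $\sum_A\min(|C_k^{\mathsf T}v|^2,1)$ is nondecreasing along rays. At $|v|=R$ it is at least $\delta R^2/12$, because $R\sqrt\beta\le1$.

Integrate the second copy over the first $m$ coordinates, using (T3) as in [12, 16]. Let $\Gamma=\sum_Ab_kb_k^{\mathsf T}$. For $b_k\ne0$, write $\Gamma^{-1/2}b_k=\sqrt{\lambda_k}\theta_k$ with $|\theta_k|=1$. Then $\sum_A\lambda_k=m$ and $\lambda_k\le12\beta/\delta\le\frac16$. By (ii), the integral is at most
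$$(\det\Gamma)^{-1/2}\prod_k\Big(\lambda_k^{-1/2}\int|\psi_k|^{1/(3\lambda_k)}ds_1\Big)^{\lambda_k}\le C^m .$$

For $q=1$, bound the third copy by $1$. For $q=2$, we have $|A|\ge\delta d/12\ge12$. Bound the third copy by a product of twelve factors $h_k(v_N/\sqrt d)^{1/3}$. Its integral over $v_N$ is at most $C\sqrt d$ by Hölder and (iii). This proves (10), and therefore
$$\int_{|v|>R}|M'(u+iv)|\,dv\le C^N\sqrt d\,e^{-c_2R^2}M(u).\tag{11}$$

**Step 5: inversion.** Let $e_z(y)=e^{z\cdot y-z\cdot z/2}$. The map $\mathcal Bh(z)=\int he_z\,d\gamma$ sends Hermite polynomials to monomials. So it is an isometry from $L^2(\gamma)$ into $L^2(\nu)$. Its adjoint is a contraction with $\mathcal B^*1=1$. By (7), the function $f=\mathcal B^*(F\mathbf 1_\Omega)$ satisfies
$$\|f-1\|_{L^2(\gamma)}^2\lesssim\varepsilon^2+\beta^4.$$

Identify $\gamma$ with its density, and define $\mathcal T\Phi(y)=\gamma(y)\int\Phi(z)e^{-z\cdot z/2}\,\overline{e_z(y)}\,d\nu(z)$. Then $f\gamma=\mathcal T(M\mathbf 1_\Omega)$. Explicitly,
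$$\mathcal T\Phi(y)=\pi^{-N}(2\pi)^{-N/2}\iint\Phi(u+iv)\,e^{-iv\cdot y}\,e^{u\cdot y-|y|^2/2-2|u|^2}du\,dv,$$
so that
$$\|\mathcal T\Phi\|_1\le\pi^{-N}\iint|\Phi(u+iv)|\,e^{-3|u|^2/2}du\,dv.\tag{12}$$
By (11) at $u=0$, the measure $P'$ has a continuous density $p'$. Fourier inversion in $v$, justified by (11), gives
$$\mathcal T(M'\mathbf 1_{u\in\Omega_0})(y)=p'(y)\int_{\Omega_0}(2/\pi)^{N/2}e^{-2|u-y/2|^2}du=p'(y)\chi(y).$$
Hence
$$f\gamma-\chi P'=\mathcal T(M''\mathbf 1_\Omega)-\mathcal T(M'\mathbf 1_{u\in\Omega_0,\,|v|>R}).$$
The ball of radius $R$ has volume at most $\pi^{N/2}e^{R^2}$. So (5), (9), (11) and (12) give
$$\|f\gamma-\chi P'\|_1\le C^N\big(Ne^{(r^2-\delta/48)/\beta}+\sqrt d\,e^{-c_2r^2/\beta}\big).$$
Here $C$ and $c_2$ do not depend on $r$ or $c_0$. Take $r^2\le\delta/96$ and then $c_0$ small. Since $N\le2c_0/\beta$, the right side is $O(\beta^4)$.

Finally, $\|P_0-\chi P'\|_1\lesssim\beta^4$ by (8) and (9). The law of $Y$ differs from $P_0$ by mass at most $\sum\mathbb P(|V_k|>1)$. Inequality (1) completes the proof. ∎

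## 4. Comparison with a law that does not depend on $\mu$

The next lemma is a stopped version of the Hellinger chain rule (compare Jayram [17]).

**Lemma 5.** Let $Y=(Y_1,\dots,Y_n)$ be random vectors adapted to a filtration $(\mathcal F_i)$. Let $Q$ be a law with successive kernels $Q_i(\cdot\mid y_{<i})$. Put $h_i=H^2(\operatorname{Law}(Y_i\mid\mathcal F_{i-1}),Q_i(\cdot\mid Y_{<i}))$. For any events $\mathcal G_i\in\mathcal F_{i-1}$,
$$H^2(Y,Q)\le10\eta+4\,\mathbb P\Big(\bigcup_i\mathcal G_i^c\Big),\qquad\eta=\sum_i\mathbb E[h_i\mathbf 1_{\mathcal G_i}].$$

**Proof.** Let $\ell_i\ge0$ be such that $\ell_i^2$ is the density, at $Y_i$, of the absolutely continuous part of $Q_i(\cdot\mid Y_{<i})$ with respect to $\operatorname{Law}(Y_i\mid\mathcal F_{i-1})$. Put $Z_i=\ell_1\cdots\ell_i$. Then $\mathbb E[\ell_i\mid\mathcal F_{i-1}]=1-h_i/2$, and $Z_i^2$ is a supermartingale. Backward induction gives $\mathbb E[Z_n^2f(Y)]\le\int f\,dQ$ for $f\ge0$. By Jensen's inequality, $H^2(Y,Q)\le2(1-\mathbb EZ_n)$.

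Let $\sigma$ be the first $i<n$ at which $Z_i>2$ or $\mathcal G_{i+1}$ fails, with $\sigma=n$ if there is none. Then
$$1-\mathbb EZ_\sigma=\tfrac12\sum_i\mathbb E[\mathbf 1_{\sigma\ge i}Z_{i-1}h_i]\le\eta.$$
Since $\mathbb EZ_\sigma^2\le1$, it follows that $\mathbb E(Z_\sigma-1)^2\le2\eta$. As $z\le2(z-1)^2$ for $z\ge2$,
$$\mathbb EZ_n\ge \mathbb EZ_\sigma-\mathbb E[Z_\sigma\mathbf 1_{\sigma<n}]\ge1-5\eta-2\,\mathbb P\Big(\bigcup\mathcal G_i^c\Big).\qquad∎$$

Define a law $Q_{n,d}$ on symmetric matrices $w$ with zero diagonal as follows. Let $E_i=d^{-1/2}(w_{jl})_{j,l<i}$. Given the earlier rows, the row $w_i=(w_{ij})_{j<i}$ has law $N(0,I+E_i)$ if $\|E_i\|_{\rm op}\le\frac12$, and law $N(0,I)$ otherwise.

Write $\mu^T$ for the standardization of $\mu$ conditioned on $[-T,T]$. For nonsingular $\mu$, we consider three settings.

| Setting | Assumption on $\mu$ | Entry law | $q$ | Range |
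|---|---|---|---|---|
| A | $m_{10/3}<\infty$ | $\mu^T$, $T=n^{9/10}$ | 1 | $d/n^3\to c\in(0,\infty)$ |
| B | $m_{16/3}<\infty$ | $\mu^T$, $T=n^{3/4}$ | 2 | $d/n^3\to c\in(0,\infty)$ |
| C | $m_{10}<\infty$ | $\mu$ | 2 | $n^2/d$ below a small constant |

In each setting the entry law is $K$-regular for a fixed $K$ (for large $n$ in A and B). In the rest of this section, $X,W,m_p,\zeta$ refer to this entry law. Set
$$S_i=d^{-1/2}\sum_kX_{ik},\qquad U_i=d^{-1/2}\sum_k\zeta(X_{ik}),\qquad\text{so that}\quad W_{ii}=\tau U_i+\kappa S_i .$$
For $q=1$, omit $U$ and all terms involving $\zeta$.

**Proposition 6.** The squared Hellinger distance between $(W^\circ,S,U)$ and $Q_{n,d}\otimes\gamma\otimes\gamma$ is $o(1)$ in settings A and B, and $O(n^2/d)$ in setting C.

**Proof.** Let $\mathcal F_i$ be generated by the first $i$ rows of $X$, and let $Y_i=(S_i,(W_{ij})_{j<i},U_i)$. At step $i$, put
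$$a_k=(1,X_{1k},\dots,X_{i-1,k}),\qquad\Sigma=\frac1d\sum_ka_ka_k^{\mathsf T},\qquad\Lambda_p=\frac{2^p}{d^{p/2}}\Big(m_p\sum_k|a_k|^p+d\,\mathbb E|\zeta|^p\Big).$$
Let $\mathcal G_i$ be the event that
$$\|\Sigma-I\|\le\tfrac12,\qquad\Lambda_4\le1,\qquad\max_k|a_k|^2\le\Delta:=\tfrac{c_0}2\min(d/n,d^{3/4}).$$
These events decrease with $i$. Also, $\mathbb E\|\Sigma-I\|^2\lesssim n^2m_4/d$.

On $\mathcal G_i$, Proposition 4 applies conditionally with $b_k=\Sigma^{-1/2}a_k/\sqrt d$, and $L_p\le\Lambda_p$. It compares the conditional law of $Y_i$ with $N(0,\Sigma\oplus1)$. The target kernel is $N(0,1\oplus(I+E_i)\oplus1)$. These covariances differ only on the diagonal and in the first row and column. By (T5), passing from one to the other costs $O(nm_4/d)$ in expected squared distance.

Let $a$ have the law of $a_k$ at $i=n$, and let $x$ be an independent entry. By (T1), $\mathbb E|a|^p\lesssim n^{p/2}+nm_p$ for $p\ge2$. Put $e_r=\|\mathbb Ea^{\otimes r}\|^2=\mathbb E(a\cdot a')^r$, where $a'$ is an independent copy of $a$. Then
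$$e_0=e_1=1,\qquad e_2,e_3\lesssim n,\qquad e_4\lesssim n^2+nm_4^2,\qquad \mathbb E\Big\|\sum_ka_k^{\otimes r}\Big\|^2\le d\,\mathbb E|a|^{2r}+d^2e_r .$$
Each block of the $j$th conditional cumulant tensor of $Y_i$ is $d^{-j/2}\sum_ka_k^{\otimes r}$ times the joint cumulant of $r$ copies of $x$ and $j-r$ copies of $\zeta(x)$. That joint cumulant is $O(m_{2j-r})$. Here $0\le r\le j$ if $q=2$, and $r=j$ if $q=1$. On $\mathcal G_i$, applying $\Sigma^{-1/2}$ changes the tensor norms by a bounded factor.

Lemma 5 now bounds the squared distance by a constant times $J_1+\dots+J_5$, where $\Lambda_p$ is taken at $i=n$ and
$$\begin{aligned}
J_1&=n^2m_4/d+\mathbb E\Lambda_4,\\
J_2&=n\sum_{j=3,4}\sum_r m_{2j-r}^2\,d^{-j}\big(d\,\mathbb E|a|^{2r}+d^2e_r\big),\\
J_3&=n\,\mathbb E\Lambda_5^2\lesssim nm_5^2\big(d^{-3}(\mathbb E|a|^5)^2+d^{-4}\mathbb E|a|^{10}\big)+nd^{-3}(\mathbb E|\zeta|^5)^2,\\
J_4&=d\,\mathbb P(|a|^2>\Delta),\\
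J_5&=nd\,\mathbb P(|a||x|>\sqrt d/2)+nd\,\mathbb P(|\zeta|>\sqrt d/2).
\end{aligned}$$

*Settings B and C.* In B we have $m_5\lesssim1$, $m_6\lesssim n^{1/2}$, $m_8\lesssim n^2$ and $m_{10}\lesssim n^{7/2}$. In C all these moments are bounded. In both settings, $\mathbb E|a|^p\lesssim n^{p/2}$ for $p\le10$, $\mathbb E(|a|^2-n)^4\lesssim n^2+nm_8$, and $\Delta\ge2n$. Hence
$$J_1\lesssim\frac{n^2+m_8}d,\qquad J_2\lesssim\frac{n(m_6^2+n)}d+\frac{n(m_8^2+m_6^2n^2)}{d^2},$$
$$J_3\lesssim\frac{n^6+nm_{10}^2}{d^3},\qquad J_4\lesssim\frac{d(n^2+nm_8)}{\Delta^4}.$$
The first term of $J_5$ is $O(m_6n^4/d^2)$ by Markov's inequality. All these bounds are $O(1/n)$ in B and $O(n^2/d)$ in C.

The second term of $J_5$ is $O(n/d)$ in C. In B it is $nd\cdot o(d^{-4/3})=o(1)$, because $|\zeta|^{8/3}$ is uniformly integrable.

*Setting A.* Dominated convergence gives $m_p=o(n^{0.9p-3})$ for $p>10/3$. Therefore
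$$J_1\lesssim n^{-0.4},\qquad J_2\lesssim n^{-1},\qquad J_3\le n\cdot o(n^3)\cdot(n^{-4}+n^{-5})=o(1),\qquad J_4\le\frac{d\,\mathbb E|a|^{12}}{\Delta^6}\lesssim n^{-0.2}.$$
For $J_5$, write $a=a_\le+a_>$, where $a_>$ keeps the coordinates of modulus greater than $\sqrt n$. We have $|x|\le2n^{0.9}$, and $\mathbb E|a_\le|^{60}\lesssim n^{31}$ by (T1). So $\mathbb P(|a_\le||x|>\sqrt d/4)\lesssim n^{-5}$.

The vector $a_>$ has at least nine nonzero coordinates with probability $O((n\cdot n^{-5/3})^9)=O(n^{-6})$. Otherwise, $|a_>||x|>\sqrt d/4$ forces $|x'x|>\sqrt d/12$ for one of the random coordinates $x'$ of $a$. By uniform integrability of $|xx'|^{10/3}$, this has probability $n\cdot o(d^{-5/3})=o(n^{-4})$. Thus $J_5=o(1)$. ∎

## 5. Proof of Theorem 3

The upper bounds are trivial outside the range of setting C. In that range, Proposition 6 and the identity $W_{ii}=\tau U_i+\kappa S_i$ give
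$$H\big(W_\mu,\;Q_{n,d}\otimes N(0,m_4-1)^{\otimes n}\big)\lesssim n/\sqrt d .$$
Applying this also to $\gamma$ gives $H(W_\gamma^\circ,Q_{n,d})\lesssim n/\sqrt d$, and the first bound follows. Lemma 5, applied to the rows of $G^\circ$, and (T5) give
$$H^2(G^\circ,Q_{n,d})\lesssim\sum_i\mathbb E\|E_i\|^2\le n^3/d.$$
This proves the second bound.

For the lower bounds, let $f=\sum_{i<j}W_{ij}^3$. Its mean is $\binom n2\kappa^2/\sqrt d$ under $\mu$ and $0$ under $\gamma$. We have $\mathbb EW_{12}^6\lesssim1$. The conditional mean of $W_{12}^3$ given row $1$ is $\kappa d^{-3/2}\sum_kX_{1k}^3$, which has variance $O(d^{-2})$. Terms of $f$ with disjoint indices are independent. Hence $\operatorname{Var}f\lesssim n^2+n^3/d^2$ under both laws.

If $\kappa\neq0$ and $d/n^2\to0$, Chebyshev's inequality gives $\mathrm{TV}\to1$. If $n\le\sqrt d$, Cauchy–Schwarz gives
$$\binom n2\frac{\kappa^2}{\sqrt d}\le H(W_\mu^\circ,W_\gamma^\circ)\sqrt{2\mathbb E_\mu f^2+2\mathbb E_\gamma f^2}\lesssim n\,H(W_\mu^\circ,W_\gamma^\circ).\qquad∎$$

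## 6. Proof of Theorem 1

For fixed $d$, the distances are nondecreasing in $n$, as one sees by taking principal submatrices. So the cases $c=0,\infty$ follow by comparison with size $\lfloor(d/c')^{1/3}\rfloor$, letting $c'\to0$ or $c'\to\infty$. Assume from now on that $0<c<\infty$.

### 6.1 The reference law

**Lemma 7.** Let $L$ be the density of $Q_{n,d}$ with respect to the law of $G^\circ$. Under $G^\circ$,
$$\log L=c^{-1/2}\operatorname{Tri}-\tfrac1{12c}+o_P(1),\qquad\operatorname{Tri}\Rightarrow N(0,\tfrac16).$$
Moreover, $L$ is uniformly integrable and $\mathrm{TV}(Q_{n,d},G^\circ)\to\Psi(c)$.

**Proof.** Since $\|G^\circ\|_{\rm op}=O_P(\sqrt n)$, we have $\max_i\|E_i\|_{\rm op}=O_P(1/n)$. Also $\operatorname{tr}E_i=0$. So with probability tending to one,
$$\begin{aligned}\log L&=\tfrac12\sum_i\big[w_i^{\mathsf T}(I-(I+E_i)^{-1})w_i-\log\det(I+E_i)\big]\\&=\sum_i\big[\tfrac12w_i^{\mathsf T}E_iw_i-\tfrac12w_i^{\mathsf T}E_i^2w_i+\tfrac14\operatorname{tr}E_i^2\big]+O_P(1/n).\end{aligned}$$
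By Chebyshev's inequality, $\sum_i\operatorname{tr}E_i^2\to1/(3c)$ in probability. The martingale $\sum_i(w_i^{\mathsf T}E_i^2w_i-\operatorname{tr}E_i^2)$ has variance at most $2\sum_i\mathbb E\|E_i\|^4=O(1/n)$.

The remaining term is $\sum_i\frac12w_i^{\mathsf T}E_iw_i=\sqrt{n^3/d}\,\operatorname{Tri}$. It is a martingale with conditional variance $\frac12\sum_i\operatorname{tr}E_i^2\to1/(6c)$. The fourth moments of its increments sum to $O(1/n)$, so the martingale central limit theorem applies.

Thus $L\Rightarrow e^{sZ-s^2/2}$, with $Z\sim N(0,1)$ and $s^2=1/(6c)$. The limit has mean one, so $L$ is uniformly integrable. Finally,
$$\mathbb E(1-L)_+\to\mathbb P(|Z|\le s/2)=\Psi(c).\qquad∎$$

The next lemma lets us undo the truncation.

**Lemma 8.** Let $d'/n^3\to c$ and $M\sim Q_{n,d'}$. Let $\rho=1+o(1/n)$ be deterministic. Let $R$ be a random symmetric matrix with zero diagonal, independent of $M$ and $G^\circ$. If $\|R\|^2=o_P(n)$ and $\mathrm{TV}(G^\circ+R,G^\circ)\to0$, then $\mathrm{TV}(\rho M+R,Q_{n,d})\to0$.

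**Proof.** Put $G'=\rho G^\circ+R$. By (T5) and the hypothesis, $\mathrm{TV}(G',G^\circ)\to0$.

Expand $\operatorname{Tri}(G')$. Given $R$, the mixed terms have second moment $O(n^{-2}\|R\|^2+n^{-3}\|R\|^4)$. Also $|\operatorname{Tri}(R)|\le n^{-3/2}\|R\|^3$. Hence $\operatorname{Tri}(G')-\operatorname{Tri}(G^\circ)\to0$ in probability.

Let $f_b(x)=\min(b,e^{x/\sqrt c-1/(12c)})$, a bounded Lipschitz function. Uniformly over measurable sets $A$,
$$\begin{aligned}\mathbb E[f_b(\operatorname{Tri}G^\circ)\mathbf 1_A(G')]&=\mathbb E[f_b(\operatorname{Tri}G')\mathbf 1_A(G')]+o(1)\\&=\mathbb E[f_b(\operatorname{Tri}G^\circ)\mathbf 1_A(G^\circ)]+o(1).\end{aligned}$$
By Lemma 7, $f_b(\operatorname{Tri})$ approximates the densities of both $Q_{n,d'}$ and $Q_{n,d}$ in $L^1$, as $n\to\infty$ and then $b\to\infty$. So the first expression approximates $\mathbb P(\rho M+R\in A)$ and the last approximates $Q_{n,d}(A)$, uniformly in $A$. ∎

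By Lemma 7, all assertions of Theorem 1 follow once we show
$$\mathrm{TV}(W_\mu^\circ,Q_{n,d})\to0\ \text{ in (a)},\qquad \mathrm{TV}\big(W_\mu,Q_{n,d}\otimes N(0,m_4-1)^{\otimes n}\big)\to0\ \text{ in (b)}.\tag{13}$$
Write an entry conditioned on $[-T,T]$ as $\alpha+\sigma\tilde X_{ik}$, where $\tilde X_{ik}\sim\mu^T$. Quantities with tildes, as well as $S$ and $U$, are computed from $\tilde X$.

### 6.2 Part (b)

Take $T=n^{3/4}$. Since $nd\,\mu(|x|>T)\to0$, we may condition on all entries lying in $[-T,T]$. We have
$$\alpha=O(n^{-13/4}),\qquad\sigma^2=1+O(n^{-5/2}),\qquad\tilde m_4=m_4+O(1/n).$$
Moreover,
$$\begin{aligned}W_{ij}&=\sigma^2\tilde W_{ij}+\alpha\sigma(S_i+S_j)+\alpha^2\sqrt d\qquad(i\ne j),\\ W_{ii}&=\sigma^2(\tilde\tau U_i+\tilde\kappa S_i)+2\alpha\sigma S_i+(\sigma^2+\alpha^2-1)\sqrt d .\end{aligned}$$
By Proposition 6 in setting B, we may replace the law of $(\tilde W^\circ,S,U)$ by $Q_{n,d}\otimes\gamma\otimes\gamma$.

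The diagonal entries then become i.i.d. Gaussians with mean $O(1/n)$ and variance $m_4-1+O(1/n)$. By (T5), their joint law is within $o(1)$ of $N(0,m_4-1)^{\otimes n}$.

Given $(S,U)$ with $|S|\le n$, the off-diagonal part is $\sigma^2M+R$, where $M\sim Q_{n,d}$ and $R$ is deterministic with $\|R\|\to0$ uniformly. Lemma 8 applies along every sequence of such values of $(S,U)$. So the conditional law is uniformly within $o(1)$ of $Q_{n,d}$. This proves (13) in case (b).

### 6.3 Part (a)

Take $T=n^{9/10}$, and call an entry *large* if its modulus exceeds $T$. Large entries may now be present. Let $B_i$ be the set of columns in which row $i$ has a large entry, and put
$$B=\bigcup_iB_i,\qquad\delta_i=\frac1d\sum_{k\in B_i}X_{ik}^2.$$
We have $\mu(|x|>T)=o(n^{-3})$. By (T1),
$$\mathbb E\delta_i^{5/3}\lesssim\big(\mathbb E[x^2;|x|>T]\big)^{5/3}+d^{-2/3}\,\mathbb E[|x|^{10/3};|x|>T]=o(n^{-2}).$$
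So there is a deterministic sequence $\epsilon_n\to0$ such that, with probability tending to one,
$$\text{the sets }B_i\text{ are disjoint},\qquad|B|\le\epsilon_nn,\qquad n\sum_i\delta_i^{5/3}\le\epsilon_n.\tag{14}$$
By Hölder's inequality, (14) also gives $\sum_i\delta_i\to0$.

Condition on the positions and values of the large entries. It suffices to prove (13) for the conditional law along every sequence of configurations satisfying (14). The other entries are i.i.d. of the form $\alpha+\sigma\tilde X_{ik}$, with $\alpha=O(n^{-2.1})$ and $\sigma^2=1+O(n^{-1.2})$.

Form $\tilde W$ and $S$ from the $d'=d-|B|$ columns outside $B$. Then
$$W_\mu^\circ=\rho\tilde W^\circ+R'+R'',\qquad\rho=\sigma^2\sqrt{d'/d}=1+o(1/n),$$
where for $i\ne j$,
$$R'_{ij}=\frac\sigma{\sqrt d}\Big(\sum_{k\in B_i}X_{ik}\tilde X_{jk}+\sum_{k\in B_j}X_{jk}\tilde X_{ik}\Big),$$
$$\sqrt d\,R''_{ij}=\alpha\sigma\sqrt{d'}(S_i+S_j)+\alpha^2d'+\alpha\sum_{k\in B_i}X_{ik}+\alpha\sum_{k\in B_j}X_{jk}+\sum_{k\in B\setminus(B_i\cup B_j)}X_{ik}X_{jk}.$$
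By Proposition 6 in setting A, we may replace the law of $(\tilde W^\circ,S)$ by $Q_{n,d'}\otimes\gamma$. Then $R=R'+R''$ is independent of $\tilde W^\circ$. It remains to check the two hypotheses of Lemma 8.

Directly from the formulas,
$$\mathbb E\|R''\|^2\lesssim n^2\big(\alpha^2+\alpha^4d+\alpha^2|B|+|B|/d\big)\to0,\qquad \mathbb E\|R'\|^2\lesssim n\sum_i\delta_i=o(n).$$
So $\|R\|^2=o_P(n)$. Conditioning on $(R',R'')$ and using (T5) also gives $\mathrm{TV}(G^\circ+R,G^\circ+R')\to0$.

To handle $R'$, let $Z\sim N(0,1)$, and let $y$ be an independent centered variable with variance $v$. We claim that
$$H^2(Z+y,Z)\lesssim \mathbb E|y|^{10/3}.\tag{15}$$
Apply (1) with $f(x)=\mathbb E[e^{yx-y^2/2};|y|\le1]$. The variation error is $\mathbb P(|y|>1)$. For $|y|\le1$, the function $e^{yx-y^2/2}-1-yx$ has $L^2(\gamma)$ norm at most $y^2$. Since $y$ is centered, it follows that $\|f-1\|_{L^2(\gamma)}\le3v$. So $H^2\lesssim\mathbb P(|y|>1)+\min(1,v^2)$, which implies (15).

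The sets $B_i$ are disjoint, so each $\tilde X_{jk}$ occurs in at most one entry of $R'$ above the diagonal. These entries are therefore independent and centered. By (T1), $\mathbb E|R'_{ij}|^{10/3}\lesssim(\delta_i+\delta_j)^{5/3}$. Subadditivity of $H^2$ for product measures, with (15) and (14), gives
$$H^2(G^\circ+R',G^\circ)\lesssim n\sum_i\delta_i^{5/3}\to0.$$
Lemma 8 now proves (13) in case (a). ∎

## 7. Proof of Theorem 2

We show that $W_\mu$ has an entry too large to be Gaussian. In case (a), choose $a\in(p,10/3)$ and $b\in(\frac34,\frac5{2a})$. In case (b), choose $a\in(p,16/3)$ and $b\in(\frac34,\frac4a)$.

Since $m_p=\infty$, we have $\mu(|x|>t)\ge t^{-a}$ for arbitrarily large $t$. So $\pi_n:=\mu(|x|>n^b)\gtrsim n^{-ab}$ along a subsequence, to which we restrict. Put $y=n^{2b}/(3\sqrt d)$, which grows like a positive power of $n$. Let $\|\cdot\|_\infty$ be the largest modulus of an entry, ignoring the diagonal in case (a).

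Fix $J$, and take $J$ disjoint blocks of $\lfloor n/J\rfloor$ rows. For one block, let $x_k$ be its $k$th column, and put $A_k=x_kx_k^{\mathsf T}/\sqrt d$. The probability $\mathbb P(\|A_k\|_\infty>3y)$ is at least a constant times $\min(1,n\pi_n)^2$ in case (a), and at least a constant times $\min(1,n\pi_n)$ in case (b). By the choice of $b$,
$$d\,\mathbb P(\|A_k\|_\infty>3y)\to\infty.$$
On the other hand, $\mathbb P(\|A_k\|_\infty>y)\le n/(y\sqrt d)\to0$. So for independent copies $A_k'$, we have $\mathbb P(\max_k\|A_k-A'_k\|_\infty>2y)\to1$.

Lévy's inequality for independent symmetric vectors gives
$$\mathbb P\big(\max_k\|A_k-A_k'\|_\infty>2y\big)\le2\,\mathbb P\Big(\Big\|\sum_k(A_k-A'_k)\Big\|_\infty>2y\Big)\le4\,\mathbb P(\|W_{\rm block}\|_\infty>y),$$
where $W_{\rm block}$ is the corresponding principal submatrix of $W_\mu$. The blocks are independent, so
$$\liminf\mathbb P(\|W_\mu\|_\infty>y)\ge1-(3/4)^J.$$
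As $J$ is arbitrary, this probability tends to $1$ along the subsequence. Since $\mathbb P(\|G_v\|_\infty>y)\to0$, the theorem follows. ∎
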